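\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Seshadri constants of line arrangements]{On the Seshadri constants of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C20; Secondary 14N20, 14G17, 52C35}
\keywords{line arrangement, Seshadri constant, logarithmic derivation}

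\begin{abstract}
P. Pokora asked whether the Seshadri constant of the set of intersection points of a complex line arrangement equals $1/\ell$, where $\ell$ is the maximal number of collinear intersection points. We show that over every algebraically closed field of positive characteristic the answer is negative. In odd characteristic there are counterexamples whose intersection lattices are realizable over $\C$. In the opposite direction, we show that in every characteristic this constant is at least $2/(3\ell)$, and that it equals $1/\ell$ for a class which contains all divisionally free arrangements. The question for arbitrary complex arrangements remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $d$ lines in the projective plane $\PP^2$ over an algebraically closed field $\K$. We always assume that $\A$ is not a pencil. Denote by $Z$ the set of its intersection points, by $m_a$ the multiplicity of $a\in Z$, and set $n_H=|H\cap Z|$ for $H\in\A$. For an irreducible curve $C$ put
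$$\rho(C)=\frac{1}{\deg C}\sum_{a\in Z}\mult_a C .$$
The {\it Seshadri constant} of $\A$ is
$$\eps(\A)=\eps(\PP^2,\OO(1);Z)=\Big(\sup_C\rho(C)\Big)^{-1},$$
and a curve attaining the supremum is said to {\it compute} it. If $\ell(\A)$ is the maximal number of collinear points of $Z$, then clearly $\eps(\A)\le 1/\ell(\A)$. Pokora found that equality holds for several classical arrangements and asked the following for $\K=\C$, see \cite{Po}, and also \cite{JP} for configurations of curves.

\begin{question}
\label{q1}
Does every line arrangement satisfy $\eps(\A)=1/\ell(\A)$?
\end{question}

We settle this question in every positive characteristic. Our first result shows that already a conic can do better than all lines.

\begin{thm}
\label{thm1}
Assume that $\K$ has characteristic $p>0$. Then there are arrangements $\A$ contained in three pencils, with $d=|\A|$ arbitrarily large, such that $\eps(\A)$ is computed by a smooth conic and
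$$\eps(\A)=\frac2d,\qquad \ell(\A)\le\Big(\frac89+o(1)\Big)\frac d2 .$$
If $p$ is odd, these arrangements can be chosen to have the intersection lattices of complex line arrangements.
\end{thm}

In view of the last claim, a positive answer over $\C$ cannot be obtained by combining characteristic free arguments with restrictions on the lattice, such as the inequalities of Hirzebruch and Langer. More pencils give a larger discrepancy.

\begin{thm}
\label{thm2}
Assume that $\K$ has characteristic $p>0$ and fix a power $q\ge p$ of $p$. Then there are arrangements $\A$ contained in $q+1$ pencils, with $d=|\A|$ arbitrarily large, such that $\eps(\A)$ is computed by a rational curve of degree $q$ and
$$\eps(\A)=\frac2d,\qquad \ell(\A)\le\Big(1-\Big(\frac{q-1}{q+1}\Big)^{q}+o(1)\Big)\frac d2 .$$
\end{thm}

It is then natural to ask how small the product $\eps(\A)\ell(\A)$ can be. Set $s=\max_{H\in\A}n_H$, so that $s\le\ell(\A)$. Since $m_a\ge2$ for all $a\in Z$, B\'ezout's theorem gives
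\begin{equation}
\label{bez}
\rho(C)\le \frac d2\quad\text{for every irreducible curve } C\notin\A .
\end{equation}
Over $\C$ one has $s\ge d/3+1$ as a consequence of Langer's inequality, see \cite{La,Han,KL}, and hence $\eps(\A)\ell(\A)\ge2/3$. This argument breaks down in positive characteristic, where $\ell(\A)$ can be of order $\sqrt d$. The conclusion nevertheless survives.

\begin{thm}
\label{thm3}
For any line arrangement $\A$, in any characteristic, one has
$$\frac1{\eps(\A)}\le s\cdot\min\Big\{\frac32,\ 1+\frac{9s^2}{2d^2}\Big\}.$$
\end{thm}

Thus the equality in Question \ref{q1} holds asymptotically whenever $s=o(d)$. Moreover, Theorems \ref{thm2} and \ref{thm3} imply the following.

\begin{cor}
\label{cor1}
If $\K$ has positive characteristic, then
$$\frac23\le\inf_{\A}\ \eps(\A)\ell(\A)\le 1-e^{-2}=0.864\ldots$$
\end{cor}

To state our last result, recall that the reduced characteristic polynomial of $\A$ is
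$$\chi_0(t)=t^2-(d-1)t+b,\qquad\text{where } b=\sum_{a\in Z}(m_a-1)-(d-1).$$
Following Abe \cite{Ab}, one calls $\A$ {\it divisionally free} if $\chi_0(n_H-1)=0$ for some $H\in\A$. This class contains the inductively free arrangements, and in particular the supersolvable ones, see \cite{Ab,OT}.

\begin{thm}
\label{thm4}
Let $\A$ be a line arrangement, in any characteristic, such that $\chi_0$ has a real root smaller than $\ell(\A)$. Then $\eps(\A)=1/\ell(\A)$. In particular, this equality holds for all divisionally free line arrangements.
\end{thm}

We do not settle Question \ref{q1} in its original, complex, form. By \eqref{bez} and Theorem \ref{thm4}, a complex counterexample must satisfy $2\ell(\A)<d$, and its polynomial $\chi_0$ can have no real root below $\ell(\A)$.

The examples are obtained by choosing lines at random and pulling them back by a Kummer cover or by an Artin--Schreier cover of the plane. Kummer pull-backs of arrangements contained in three pencils were used by Anghel, Anghel and Stan \cite{AAS} to disprove the generalized Terao conjecture. Theorems \ref{thm3} and \ref{thm4} are proved by using a logarithmic derivation of minimal degree to produce curves of small degree through $Z$.

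\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

We begin with a construction over a finite field $\F_Q\subset\K$. It uses the following case of McDiarmid's inequality \cite{McD}. Let $N$ be a function of $n$ independent random variables which changes by at most $2$ when one variable is changed. Then, for $\lambda>0$,
\begin{equation}
\label{mcd}
\operatorname{Prob}(N\ge \mathbb E N+\lambda)\le\exp\Big(-\frac{\lambda^2}{2n}\Big).
\end{equation}
For $k\ge3$ set
$$c_k=1-\Big(1-\frac2k\Big)^{k-1}.$$
The function $q\log\frac{q+1}{q-1}=2\sum_{j\ge0}\frac{q^{-2j}}{2j+1}$ decreases to $2$ as $q$ grows. Hence $c_k$ decreases from $c_3=8/9$ to the limit $1-e^{-2}$.

\begin{lem}
\label{lem1}
Fix $k\ge3$ and let $Q$ be large. Let $v_1,\dots,v_k\in\PP^2(\F_Q)$ be distinct points, and let $\Lambda$ be a line defined over $\F_Q$ which contains none of them. Let $X\subset\Lambda(\F_Q)$ be a nonempty set disjoint from all the lines $\overline{v_iv_j}$. Then for each $a\in X$ one can select two of the $k$ lines $\overline{av_i}$, so that the arrangement $\B$ of all selected lines has the following properties.
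\begin{enumerate}
\item $|\B|=2|X|$, and every point of $X$ is a double point of $\B$.
\item Every line in $\PP^2$ passing through exactly one of the points $v_i$ contains at most $c_kQ+2Q^{2/3}$ intersection points of $\B$.
\end{enumerate}
\end{lem}

\proof
The $k|X|$ lines $\overline{av_i}$ are distinct, and $\overline{av_i}$ meets $\Lambda$ only at $a$. So (1) holds for any selection. We select the pairs uniformly at random and independently for the various $a\in X$.

All intersection points of $\B$ are $\F_Q$-rational, and a line not defined over $\F_Q$ has at most one such point. Hence in (2) it is enough to consider the lines defined over $\F_Q$, and there are at most $k(Q+1)$ of them. Let $L$ be such a line, passing through $v_i$. Call a point $w\in L(\F_Q)$ {\it good} if it lies neither on $\Lambda$ nor on a line joining two of the points $v_1,\dots,v_k$. At most $1+\binom k2$ points of $L(\F_Q)$ are not good. Let $N_L$ be the number of good points $w$ such that $\overline{wv_j}\in\B$ for some $j\ne i$. Every good intersection point of $\B$ on $L$ is counted by $N_L$.

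If $w$ is good, then the $k-1$ lines $\overline{wv_j}$, $j\ne i$, meet $\Lambda$ in distinct points. Therefore the events $\overline{wv_j}\in\B$ are independent, and each has probability $2/k$ or $0$. It follows that
$$\mathbb EN_L\le c_k(Q+1).$$
Changing the selection at one point of $X$ removes at most two lines and adds at most two lines, so it changes $N_L$ by at most $2$. By \eqref{mcd}, the probability that $N_L\ge c_k(Q+1)+Q^{2/3}$ for some $L$ is at most
$$k(Q+1)\exp\Big(-\frac{Q^{4/3}}{2(Q+1)}\Big),$$
which is less than $1$ for large $Q$. Any selection avoiding this event satisfies (2), once $Q^{2/3}\ge 2+\binom k2$.
\endproof

The line $\Lambda$ itself contains $|\B|/2$ intersection points of $\B$. We now use covers under which the lines of $\B$ split into lines, while the preimage of $\Lambda$ stays irreducible.

\medskip

\noindent{\bf Proof of Theorem \ref{thm2}}

\medskip

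Let $Q=q^m$ with $m$ large and even, and choose $\gamma\in\F_Q\setminus\F_q$. We use affine coordinates $(x,y)$. Apply Lemma \ref{lem1} with $k=q+1$, taking for the $v_i$ the $\F_q$-points of the line at infinity, for $\Lambda$ the line $y=\gamma x$, and for $X$ the set of its $Q$ affine $\F_Q$-points. We call the directions $v_i$ {\it rational}.

The map $\wp:\K\to\K$, $\wp(t)=t^q-t$, is $\F_q$-linear and surjective, with kernel $\F_q$. Set $\pi(x,y)=(\wp(x),\wp(y))$. For any linear form $\alpha$ with coefficients in $\F_q$ we have $\alpha\circ\pi=\wp\circ\alpha$. Hence the preimage of an affine line of rational direction is a union of $q$ lines of the same direction. Let $\A$ consist of the lines obtained in this way from the lines of $\B$. Then
$$d=|\A|=2qQ.$$
An affine point $a$ lies on as many lines of $\A$ as $\pi(a)$ does on lines of $\B$. In particular, the affine points of $Z$ are contained in $W\times W$, where $W=\wp^{-1}(\F_Q)$ is an $\F_q$-vector space of dimension $m+1$.

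Let $C$ be the closure of $\pi^{-1}(\Lambda)$, given by $y^q-y=\gamma(x^q-x)$. Write $\gamma=\delta^q$. Then $\delta\ne\gamma$, because $\gamma\notin\F_q$. In the affine coordinates $u=y-\delta x$ and $v=y-\gamma x$, the equation of $C$ becomes $v=u^q$. Hence $C$ is an irreducible rational curve of degree $q$. It contains the $q^2Q$ points of $\pi^{-1}(X)\subset Z$, and therefore
\begin{equation}
\label{rich}
\rho(C)\ge qQ=\frac d2 .
\end{equation}

It remains to bound $|L\cap Z|$ for an arbitrary line $L$. The line at infinity contains at most $q+1$ points of $Z$. For an affine line there are two cases.

\medskip

\noindent{\bf Case 1: the direction of $L$ is rational.}
Write $L=a+\K w$ with $w\in\F_q^2$. Then $\pi(a+tw)=\pi(a)+\wp(t)w$, so $\pi$ maps $L$ onto a parallel line, with fibers of cardinality $q$. Lemma \ref{lem1} gives
$$|L\cap Z|\le q\,(c_{q+1}Q+2Q^{2/3})+1 .$$

\medskip

\noindent{\bf Case 2: $L$ is given by $y=\lambda x+\mu$ with $\lambda\notin\F_q$.}
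The point at infinity of $L$ is not in $Z$. The abscissas of the points of $L\cap Z$ lie in a single coset of the $\F_q$-subspace $W\cap\lambda^{-1}W$ of $W$. We claim that this subspace is proper.

Consider the ring $R=\{t\in\K: tW\subset W\}$. It contains $\F_q$, and it is contained in $W$ since $1\in W$. So $R$ is a finite field $\F_{q^h}$. As $W$ is a vector space over $R$, the integer $h$ divides $m+1$. Thus $h$ is odd and prime to $m$, and
$$\wp(R)\subset R\cap\F_Q=\F_q .$$
Since $\wp(R)$ has dimension $h-1$ over $\F_q$, we get $h\le2$, and hence $h=1$. So $\lambda\notin R$, which proves the claim. It follows that $|L\cap Z|\le |W|/q=Q$.

\medskip

Since $qc_{q+1}>1$, we conclude that $\ell(\A)\le(c_{q+1}+o(1))\,d/2$ as $m\to\infty$, which is the bound in the statement. In particular $\rho(H)<d/2$ for all $H\in\A$ when $m$ is large. Now \eqref{bez} and \eqref{rich} show that $\eps(\A)=2/d$ and that $C$ computes this constant. This proves Theorem \ref{thm2}.

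\medskip

\noindent{\bf Proof of Theorem \ref{thm1}}

\medskip

For $p=2$ take $q=2$ in Theorem \ref{thm2}. So let $p$ be odd, and let $Q$ be a large power of $p$. Apply Lemma \ref{lem1} with $k=3$, taking for the $v_i$ the vertices of the triangle $xyz=0$, for $\Lambda$ the line $x+y+z=0$, and for $X$ the set of its $Q-2$ points over $\F_Q$ with $xyz\ne0$. Consider the cover
$$\sigma:\PP^2\to\PP^2,\qquad \sigma(x:y:z)=(x^2:y^2:z^2).$$
Each line of $\B$ passes through exactly one vertex, and its preimage is a pair of lines through that vertex. These lines form an arrangement $\A$ with $d=4(Q-2)$. Apart from the vertices, the points of $Z$ satisfy $xyz\neq 0$, and they are exactly the preimages of the intersection points of $\B$ with $xyz\ne0$.

The smooth conic $C: x^2+y^2+z^2=0$ contains the $4(Q-2)$ points of $\sigma^{-1}(X)\subset Z$. Hence $\rho(C)\ge d/2$.

Let $L$ be any line. If $L$ contains two vertices, then $|L\cap Z|\le2$. If it contains exactly one vertex, then $\sigma$ maps it with degree $2$ onto a line of the same kind, and Lemma \ref{lem1} gives
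$$|L\cap Z|\le \frac{16}9Q+4Q^{2/3}+1.$$
If $L$ contains no vertex, then $x,y,z$ restrict to pairwise independent linear forms on $L$. As $p$ is odd, their squares form a basis of the quadratic forms on $L$, and so $\sigma$ maps $L$ isomorphically onto a smooth conic. Such a conic has $Q+1$ points over $\F_Q$ if it is defined over $\F_Q$, and at most $4$ otherwise. Hence $|L\cap Z|\le Q+1$.

It follows that $\ell(\A)\le(8/9+o(1))\,d/2$. As before, \eqref{bez} shows that $\eps(\A)=2/d$ and that $C$ computes this constant.

Finally, the lines of $\A$ have the form $x=\zeta_1y$, $y=\zeta_2z$ or $z=\zeta_3x$, where the $\zeta_i$ belong to the group of $2(Q-1)$-th roots of unity in $\K$. This group is cyclic of order $2(Q-1)$. Three lines, one of each form, are concurrent if and only if $\zeta_1\zeta_2\zeta_3=1$. Hence any embedding of this group into $\C^*$ yields a complex arrangement with the same intersection lattice. This completes the proof of Theorem \ref{thm1}.

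\begin{rk}
The step with no complex counterpart is the choice of $X$. In characteristic $p$ the line $x+y+z=0$ has arbitrarily many points whose coordinates are roots of unity, while over $\C$ it has only two.
\end{rk}

\section{Proof of Theorem \ref{thm3}}

In this section the characteristic of $\K$ is arbitrary. Choose coordinates such that $H_0:z=0$ belongs to $\A$, and write $\alpha_H=a_Hx+b_Hy+c_Hz$ for an equation of $H\in\A$. Let $\E$ be the kernel of the map
$$\varphi:\OO_{\PP^2}^{\oplus2}\to\bigoplus_{H\in\A\setminus\{H_0\}}\OO_H,\qquad (f,g)\mapsto\big((a_Hf+b_Hg)|_H\big)_H .$$
The image of $\varphi$ has no nonzero subsheaf of finite length, so $\E$ is a vector bundle of rank two. A section $(f,g)$ of $\E(j)$ is the same as a logarithmic derivation $\theta=f\partial_x+g\partial_y$ of degree $j$, that is, one for which $\alpha_H$ divides $\theta(\alpha_H)$ for all $H\in\A$. Set
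$$r=\min\{j: H^0(\E(j))\ne0\},\qquad \kappa=\min\Big\{r,\Big\lfloor\frac{d-1}2\Big\rfloor\Big\}.$$

The next inequality is standard for complex arrangements, compare \cite{Yo,CHMN}. We give a proof which makes it clear that the characteristic plays no role.

\begin{lem}
\label{lem2}
One has $b\ge\kappa(d-1-\kappa)$.
\end{lem}

\proof
The cokernel of $\varphi$ is supported on $Z$. We compute its length at a point $a$ of multiplicity $m$, using the grading given by affine coordinates centered at $a$.

Suppose first that $a\notin H_0$, say $a=(0:0:1)$. If $f,g$ are binary forms of degree $j$ in $x,y$, then the values of $a_Hf+b_Hg$ and of $xg-yf$ at $(b_H,-a_H)$ coincide. Since $xg-yf$ is an arbitrary binary form of degree $j+1$, the cokernel has dimension $\max(m-2-j,0)$ in degree $j$.

If $a\in H_0$, then we can take the same pair $(a_H,b_H)$ for the other $m-1$ lines through $a$. The image in degree $j$ consists of the restrictions of a single binary form of degree $j$ to these lines. So the cokernel again has dimension $\max(m-2-j,0)$. In both cases the length is $\binom{m-1}2$.

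It follows that $c_1(\E)=1-d$ and
$$\chi(\E(j))=2\binom{j+2}2-(d-1)(j+1)+\sum_{a\in Z}\binom{m_a-1}2 .$$
By counting pairs of lines we have
\begin{equation}
\label{pairs}
\sum_{a\in Z}m_a(m_a-1)=d(d-1),
\end{equation}
and hence $\sum_a\binom{m_a-1}2=\binom{d-1}2-b$. This gives
\begin{equation}
\label{rr}
\chi(\E(j))=\chi(\OO(j))+\chi(\OO(j+1-d))-b .
\end{equation}
By the Riemann--Roch theorem, $c_2(\E)=b$.

A nonzero section of $\E(r)$ has only finitely many zeros, by the minimality of $r$. Therefore
$$0\le c_2(\E(r))=b-r(d-1-r),$$
which is the claim when $\kappa=r$. Otherwise $\kappa=\lfloor (d-1)/2\rfloor<r$, and so $H^0(\E(\kappa-1))=0$. Since $\E^\vee\simeq\E(d-1)$, the space $H^2(\E(\kappa-1))$ is dual to $H^0(\E(d-3-\kappa))$, which vanishes because $d-3-\kappa<\kappa$. Now \eqref{rr} gives
$$0\ge\chi(\E(\kappa-1))=\binom{\kappa+1}2+\binom{d-1-\kappa}2-b=\kappa(d-1-\kappa)-b,$$
where the last equality holds since $d-1-\kappa\in\{\kappa,\kappa+1\}$.
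\endproof

\begin{lem}
\label{lem3}
Every irreducible curve $C\notin\A$ satisfies $\rho(C)\le\kappa+1$.
\end{lem}

\proof
Let $\theta=f\partial_x+g\partial_y$ be a nonzero logarithmic derivation of degree $r$. Let $a\in Z$ be the intersection of two lines $H,H'\in\A$, and represent it by a vector in $\K^3$. The vector $(f(a),g(a),0)$ is annihilated by $\alpha_H$ and by $\alpha_{H'}$, so it is a multiple of $a$. Hence the three forms
$$zf,\qquad zg,\qquad xg-yf,$$
of degree $r+1$, vanish on $Z$.

Let $h=0$ be a reduced equation of $C$. If $h$ divided these three forms, then it would divide $f$ and $g$, as $C\neq H_0$. Since $h$ is prime to every $\alpha_H$, the derivation $\theta/h$ would be logarithmic, contradicting the minimality of $r$. So some curve of degree $r+1$ contains $Z$ but not $C$, and B\'ezout's theorem gives $\rho(C)\le r+1$. Finally, \eqref{bez} gives $\rho(C)\le d/2\le\lfloor (d-1)/2\rfloor+1$.
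\endproof

We can now prove Theorem \ref{thm3}. The lines of $\A$ satisfy $\rho(H)\le s$. So let $C\notin\A$ be an irreducible curve with $\rho=\rho(C)>0$. Lemma \ref{lem2} gives
$$\sum_{a\in Z}(m_a-1)=b+d-1\ge(\kappa+1)(d-\kappa-1)+\kappa .$$
If $\kappa+1\le d/2$, then the right hand side is at least $\rho(d-\rho)$ by Lemma \ref{lem3}. Otherwise $d$ is odd and $\kappa=(d-1)/2\ge1$, so the right hand side exceeds $d^2/4$. In both cases
\begin{equation}
\label{low}
\rho(d-\rho)\le\sum_{a\in Z}(m_a-1).
\end{equation}

Set $I=\sum_{a\in Z}m_a=\sum_{H\in\A}n_H\le ds$. By \eqref{pairs} and the Cauchy--Schwarz inequality, $|Z|\ge I^2/(d(d-1)+I)$. Hence
\begin{equation}
\label{up}
\sum_{a\in Z}(m_a-1)=I-|Z|\le\frac{d(d-1)I}{d(d-1)+I}\le\frac{d(d-1)s}{d-1+s}\le\frac{d^2s}{d+s}.
\end{equation}
Put $\xi=\rho/d$, and note that $\xi\le1/2$ by \eqref{bez}. The inequalities \eqref{low} and \eqref{up} give $1/s+1/d\le d/(\rho(d-\rho))$. Multiplying by $\rho$, we get
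$$\frac\rho s\le\frac1{1-\xi}-\xi=1+\frac{\xi^2}{1-\xi}\le1+2\xi^2\le\frac32 .$$
In particular $\xi\le 3s/(2d)$. Substituting this into the bound $1+2\xi^2$ gives $\rho/s\le1+9s^2/(2d^2)$. This proves Theorem \ref{thm3}.

\section{Proof of Theorem \ref{thm4} and Corollary \ref{cor1}}

Let $t_1$ be the smallest real root of $\chi_0$, and assume that $t_1<\ell(\A)$. The polynomial $\chi_0$ is strictly decreasing for $t\le(d-1)/2$, and both $t_1$ and $\kappa$ lie in this range. Lemma \ref{lem2} says that $\chi_0(\kappa)\ge0$, and so $\kappa\le t_1<\ell(\A)$. Since $\kappa$ and $\ell(\A)$ are integers, Lemma \ref{lem3} gives
$$\rho(C)\le\kappa+1\le\ell(\A)$$
for every irreducible curve $C\notin\A$. The bound $\rho(H)\le\ell(\A)$ for $H\in\A$ holds by definition, and hence $\eps(\A)=1/\ell(\A)$. If $\A$ is divisionally free, then some $n_H-1<\ell(\A)$ is a root of $\chi_0$, so the hypothesis is satisfied. This proves Theorem \ref{thm4}.

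In Corollary \ref{cor1}, the lower bound follows from Theorem \ref{thm3} and the inequality $s\le\ell(\A)$. By Theorem \ref{thm2}, the infimum is at most $c_{q+1}$ for every power $q\geq p$ of the characteristic $p$. Letting $q\to\infty$ gives the upper bound.

\end{document}
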